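\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{rems}[lemma]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Net}{\mathfrak{N}}
\newcommand{\Ev}{\mathfrak{E}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\In}{\mathbb{I}}
\newcommand{\Tr}{\mathbb{F}}
\newcommand{\conc}{\diamond}
\newcommand{\sm}{\smallsetminus}
\newcommand{\inte}{\operatorname{int}}
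\newcommand{\examend}{\hfill\mbox{$\diamondsuit$}}

\title[Modularization of Dynamics]{Asynchronous Networks: A Short Proof and a Correction of the Modularization of Dynamics Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a corrected form of the Modularization of Dynamics Theorem of Bick and Field. The primitive factors of a network, and their order, are read off from the cuts of a single graph. The formula for the network function is obtained in full generality. The factorization statement is false as published, and we give necessary and sufficient conditions for existence and uniqueness when factors need not be regular or have connected regions. The published statement follows under three further hypotheses, and examples show that none of them can be omitted.
\end{abstract}

\maketitle
\tableofcontents

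\section{Introduction}

In an \emph{asynchronous network}, as defined by Bick and Field~\cite{BF0}, connections between nodes are switched on and off according to the state of the network. The network is \emph{functional}, or a FAN, if each node has to travel from an initialization set to a termination set. Its function is recorded by the map $G$ that sends initial states and starting times to terminal states and arrival times.

The Modularization of Dynamics Theorem~\cite{BF}, announced in~\cite{BFn}, makes two assertions about a regular FAN $\NN$ of simple type. The first \cite[Theorem 5.7]{BF} is that $\NN$ has a finite and essentially unique factorization
\begin{equation}\label{fact}
\NN=\NN^q\conc\dotsb\conc\NN^1,\qquad \NN^j=\bigsqcup_\ell \PP^{j,\ell},
\end{equation}
into primitive FANs joined in series ($\conc$) and in parallel ($\sqcup$). The second \cite[Theorem 5.14]{BF} is that $G$ factors in the same way.

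Our proof uses one construction. On the disjoint union of the node phase spaces, join two points if one can influence the other. A \emph{cut} is given by hypersurfaces, transverse to the uncoupled flows, that stay away from this graph and separate none of its edges. We then need three facts.
\begin{enumerate}
\item The network splits exactly along its cuts, and a factor is obtained by switching off the interactions outside it.
\item Cuts can be intersected and united by multiplying smooth functions. So the primitive factors are the pieces of the graph that no cut divides.
\item A trajectory of the network, truncated at two cuts, is a trajectory of the factor between them.
\end{enumerate}
The only earlier proof we know is that of~\cite{BF}. We do not need its extension of vector fields, its isotopies, or its inductive comparison of first factors, and we use none of its results.

We prove the second assertion at full strength, and without assuming regularity (theorem~\ref{mod}). We cannot prove the first as published, because it is false. A regular FAN of simple type may have no finite factorization, it may have two factorizations that a node traverses in opposite orders, and it may have two factorizations with different regular primitive factors. Theorem~\ref{main} says exactly when existence and uniqueness hold if factors are not required to be regular or to have connected regions. Corollary~\ref{fan} recovers the published statement, with its own class of factors, under three sufficient conditions, one for each failure.

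Several ideas come from earlier work. Intersecting two factors, holding nodes fixed, and moving idle nodes to a boundary all appear in \cite[Proposition 5.4, \S\S 3.4, 3.6]{BF}. The combinatorial part of the proof is Birkhoff's description of finite rings of sets~\cite{Bir}, and the preferred factorization is the normal form of Cartier and Foata~\cite{CF}. For discrete systems, lattices of cuts are standard~\cite{Mat}, and Mittal and Garg~\cite{MG} group events by inseparability as we do. There are related decompositions of message sequence charts~\cite{HL} and of concurrent programs~\cite{BH}.

The paper is arranged as follows. Section~\ref{defs} contains the definitions. In section~\ref{cuts} we introduce the graph and establish the first two facts. The main results are stated and proved in section~\ref{structure}. Section~\ref{examples} gives an illustration and the three counterexamples, and section~\ref{end} lists what remains open.

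\section{Functional asynchronous networks}\label{defs}

\subsection{Networks and trajectories}
The nodes $N_i$, $i\in\kk=\{1,\dotsc,k\}$, have connected manifolds $M_i$ as phase spaces. A state is a point $\XX=(x_1,\dotsc,x_k)$ of $\Mb=\prod_i M_i$. We also use the disjoint union $M=\bigsqcup_i M_i$. The uncoupled dynamics $\ZZ=(Z_1,\dotsc,Z_k)$ is fixed throughout; $Z_i$ is a smooth vector field on $M_i$ with complete flow $\psi_i^t$.

A \emph{connection structure} $\alpha$ is a set of arrows $N_j\to N_i$, $j\ne i$, where $j=0$ is allowed and signifies a constraint on $N_i$. A node is \emph{linked} in $\alpha$ if it is an end of an arrow. An \emph{asynchronous network} $\Net$ consists of an \emph{event map} $\Ee$, which assigns a connection structure to each state, and a smooth vector field $\mathbf f^\alpha$ on $\Mb$ for each value $\alpha$ of $\Ee$. The component $f_i^\alpha$ depends only on $x_i$ and on those $x_j$ with $N_j\to N_i$ in $\alpha$. It equals $Z_i$ if $N_i$ is not linked in $\alpha$. The network vector field is
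\[
\FF(\XX)=\mathbf f^{\Ee(\XX)}(\XX).
\]
We identify networks that have the same $\Ee$ and $\FF$.

A \emph{trajectory} is a continuous curve that, for each $t$, is a $C^1$ solution of $\XX'=\FF(\XX)$ on some interval $[t,t+\varepsilon)$. A system is \emph{proper} if the trajectory from each state is unique and exists for all $t\ge0$.

\begin{Def}
A point of $M_i$ is \emph{free} if it has a neighbourhood $U$ such that, for any fixed states of the other nodes, $\Ee(\XX)$ is constant for $x_i\in U$ and does not link $N_i$. The points that are not free form a closed set $K\subset M$, the \emph{active set}.
\end{Def}

\subsection{Modules and network function}
A \emph{region} is a set $C=\bigsqcup_i C_i$, where each $C_i\subset M_i$ is a closed domain with nonempty smooth boundary along which $Z_i$ points strictly outward. Write $C\le D$ if, for each $i$, either $C_i=D_i$ or $C_i\subset\inte D_i$.

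\begin{Def}
A \emph{module} $\NN=(\Net,C^-,C^+)$ is a proper asynchronous network together with regions $C^-\le C^+$ such that
\[
K\subset\inte C^+\sm C^-.
\]
Its initialization and termination sets are $\In_i=\partial C_i^-$ and $\Tr_i=\partial C_i^+$. Its \emph{node set} is $A(\NN)=\{i\mid K\cap M_i\ne\emptyset\}$. It is \emph{trivial} if $K=\emptyset$.
\end{Def}

An \emph{input} consists of a point $p_i\in\In_i$ and a time $T_i\ge 0$ for each $i$. Its \emph{run} is the curve $\XX(t)$ with $x_i(t)=p_i$ for $t\le T_i$, and $x_i'=F_i(\XX)$, in the sense above, for $t\ge T_i$. Runs exist and are unique by lemma~\ref{clamp} below. If every node reaches $\Tr_i$, and $S_i\ge T_i$ is the first time it does so, the \emph{generalized transition function} is defined at this input by
\[
G\big((p_i,T_i)_{i\in\kk}\big)=(x_i(S_i),S_i)_{i\in\kk}.
\]
The module is \emph{regular} if $G$ is defined at every input.

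\begin{rem}
Put $M_i^-=C_i^-$, $M_i^0=C_i^+\sm\inte C_i^-$ and $M_i^+=M_i\sm\inte C_i^+$. The conditions for simple type in \cite[\S 3.6]{BF} say that all points of $M_i^\pm$ are free. So a regular FAN of simple type, which we shorten to \emph{regular FAN}, is a regular module for which $M_i^-,M_i^0,M_i^+$ are connected. As in \cite[\S 5.2]{BF}, we also admit $M_i^0=\In_i=\Tr_i$.
\end{rem}

\subsection{Amalgamation and concatenation}
\begin{Def}
Let $\NN=(\Net,C^-,C^+)$ and $\NN^1,\dotsc,\NN^q$ be modules with
\begin{equation}\label{sum}
\Ee=\bigcup_j\Ee^j,\qquad \FF-\ZZ=\sum_j(\FF^j-\ZZ).
\end{equation}
\begin{enumerate}
\item $\NN$ is the \emph{concatenation} $\NN^q\conc\dotsb\conc\NN^1$ if $\NN^j$ has regions $C^{j-1},C^j$, where $C^-=C^0\le\dotsb\le C^q=C^+$. We then call each $\NN^j$ a \emph{factor} of $\NN$.
\item $\NN$ is the \emph{amalgamation} $\bigsqcup_j\NN^j$ if every $\NN^j$ has regions $C^-,C^+$ and the node sets $A(\NN^j)$ are disjoint.
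\end{enumerate}
\end{Def}

\begin{rem}\label{swap}
After a change of regions, an amalgamation is a concatenation of its terms in any chosen order. For $j<q$, take $C_i^j=C_i^+$ if $i\in A(\NN^1)\cup\dotsb\cup A(\NN^j)$, and $C_i^j=C_i^-$ otherwise. Conversely, a concatenation of modules with disjoint node sets becomes an amalgamation if we give each term the regions $C^-,C^+$.
\end{rem}

\begin{Def}
A nontrivial module is \emph{primitive} if it is not a concatenation (hence not an amalgamation) of two nontrivial modules. It is \emph{basic} if it is an amalgamation of primitive modules. A \emph{factorization} is an expression \eqref{fact} with all $\PP^{j,\ell}$ primitive.

A basic module $\QQ$ with $\NN=\mathbf R\conc\QQ$, where $\mathbf R$ may be trivial, is the \emph{maximal factor} of $\NN$ if every such $\QQ'$ with a different network has $A(\QQ')\subsetneq A(\QQ)$.
\end{Def}

These are the notions of \cite[\S 5.1]{BF}, with modules in place of regular FANs. We use `primitive' for both `primitive' and `stably primitive', and put no lower bound on the number of nodes. As in~\cite{BFn}, a trivial network has neither connections nor constraints.

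\section{Cutting a module}\label{cuts}

\subsection{The interaction graph}
Let $\Ee_i(\XX)$ be the set of arrows of $\Ee(\XX)$ that have $N_i$ as an end, and put
\[
R_i(\XX)=(\Ee_i(\XX),F_i(\XX)).
\]
The maps $R_i$ determine the network. If $x_i$ is free, $R_i(\XX)=(\emptyset,Z_i(x_i))$.

\begin{Def}
A point $x\in M_i$ \emph{senses} $y\in M_j$ if there is a state $\XX$ with $x_i=x$ and $x_j=y$ at which either
\begin{enumerate}
\item some arrow of $\Ee_i(\XX)$ has $N_j$ as an end (we allow $j=i$), or
\item $j\ne i$ and $R_i$ is not locally constant as a function of $x_j$ alone.
\end{enumerate}
The \emph{interaction graph} $\Gamma$ has vertex set $M$. Two points are joined by an edge, possibly a loop, if one senses the other.
\end{Def}

\begin{lemma}\label{graph}
{\rm(1)} For $j\ne i$, $R_i(\XX)$ does not change when $x_j$ moves along a path that contains no neighbour of $x_i$.

{\rm(2)} $K$ is the closure of the set of ends of edges of $\Gamma$. In particular, {\rm(1)} applies to every path of free points.
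\end{lemma}
\begin{proof}
Along the path in (1), $R_i$ is locally constant.

For (2), let $x_i$ be free. It senses nothing. As $x_i$ varies slightly, $\alpha=\Ee(\XX)$ is constant and does not link $N_i$, so $f_j^\alpha(\XX)$ is constant for $j\ne i$. Hence nothing senses $x_i$, and all ends of edges lie in the closed set $K$. Conversely, let $U\subset M_i$ be open and connected, and contain no end of an edge. As $x_i$ ranges over $U$, the node $N_i$ is unlinked and, by (1), no $\Ee_j$ changes. So the points of $U$ are free.
\end{proof}

\subsection{Generalized initialization}
\begin{lemma}\label{clamp}
Let $\Net$ be proper, let $B\subset\kk$, and hold each $x_m$, $m\in B$, fixed at a free point $p_m$. Then the system $x_i'=F_i(\XX)$, $i\notin B$, is proper. Consequently each input of a module has a unique run.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that $\psi_m^t(p_m)$ is free for $t\in[0,\delta]$, $m\in B$. If the held nodes are released, they follow these free paths for time $\delta$. By lemma~\ref{graph}, this does not alter the equations of the other nodes. So existence and uniqueness on $[0,\delta]$ are inherited from $\Net$. Since $\delta$ depends only on the points $p_m$, we may repeat on $[\delta,2\delta]$, and so on. For runs, apply this between consecutive starting times.
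\end{proof}

We shall often use the following \emph{one-way property}. If a region $C$ has free boundary, then a node outside $\inte C$ never enters $\inte C$. Indeed, near $\partial C$ the node is either held fixed or follows $Z_i$, which points outward.

\subsection{Cuts}
\begin{Def}
A \emph{cut} of the module $(\Net,C^-,C^+)$ is a region $C$, with $C^-\le C\le C^+$, such that $\partial C\cap K=\emptyset$ and no edge of $\Gamma$ joins $C$ to $M\sm C$.
\end{Def}

Both $C^-$ and $C^+$ are cuts. For $S\subset M$, define
\[
R_i^S(\XX)=\begin{cases}R_i(\XX),&x_i\in S,\\ (\emptyset,Z_i(x_i)),&x_i\notin S.\end{cases}
\]
This depends only on $S\cap K$.

\begin{prop}\label{split}
Let $\NN$ be a module, let $C^-=C^0\le\dotsb\le C^q=C^+$ be regions, and put $S^j=\inte C^j\sm\inte C^{j-1}$. Then $\NN$ is a concatenation of modules with these regions if and only if every $C^j$ is a cut. In that case the $j$th factor is given by $R^{S^j}$, its graph is the part of $\Gamma$ in $S^j$, and its active set is $K\cap S^j$.
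\end{prop}
\begin{proof}
Suppose $\NN=\NN^q\conc\dotsb\conc\NN^1$. The sets $S^j$ are disjoint and $S^j$ contains the active set $K^j$ of $\NN^j$. So only $\NN^j$ contributes to $R_i$ in \eqref{sum} when $x_i\in S^j$, and $\NN^j$ is given by $R^{S^j}$. What a point $x\in M_i$ senses depends only on the restriction of $R_i$ to $\{x_i=x\}$. Hence $\Gamma$ is the union of the graphs of the factors, and $K=\bigcup_j K^j$. As $K^j\subset\inte C^j\sm C^{j-1}$, every $C^j$ is a cut.

Conversely, let $C\le D$ be cuts and put $S=\inte D\sm\inte C$. Every neighbour of a point of $S$ lies in $K\cap S$. We show that $R^S$ defines a module with regions $C,D$. Then \eqref{sum} holds because the $S^j$ are disjoint and cover $K$.

Given $\XX$, let $B=\{m\mid x_m\notin S\}$. For $m\in B$, follow a path from $x_m$ until it first meets $\partial C_m\cup\partial D_m$, at a free point $p_m$. This path misses $K\cap S$. Let $\widetilde\XX$ be obtained from $\XX$ by replacing $x_m$ by $p_m$, $m\in B$. By lemma~\ref{graph},
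\begin{equation}\label{park}
R_i^S(\XX)=R_i(\widetilde\XX),\qquad i\notin B.
\end{equation}
No node of $B$ is linked in $\alpha=\Ee(\widetilde\XX)$. Therefore $R^S$ has connection structure $\alpha$ and vector $\mathbf f^\alpha(\XX)$ at $\XX$. So $R^S$ is an asynchronous network, built from the vector fields of $\Net$. Its graph is the part of $\Gamma$ in $S$. Its active set is $K\cap S=K\cap(\inte D\sm C)$, since this set is open and closed in $K$.

It remains to check properness. While $B$ is constant, the nodes of $B$ follow their uncoupled flows outside $S$, so \eqref{park} persists with the same points $p_m$. The other nodes therefore obey the proper system of lemma~\ref{clamp}. The set $B$ changes only when a node arrives at $\partial C$ or $\partial D$. By the choice of $S$, it then keeps its new value for a positive time. By the one-way property there are at most $2k$ changes. Hence trajectories are unique and exist for all $t\ge0$.
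\end{proof}

\subsection{Unions and intersections}
\begin{lemma}\label{median}
Let $C,D,E$ be cuts with $C\le D$. There is a cut $E'$ such that $C\le E'\le D$ and
\[
K\cap E'=K\cap D\cap(C\cup E).
\]
\end{lemma}
\begin{proof}
We work in one $M_i$ and drop the index. If $C=D$, take $E'=C$. Otherwise $C\subset\inte D$.

Call a smooth function $u$ with values in $[0,1]$ a \emph{ramp} if $Zu<0$ wherever $0<u<1$. Then $Zu\le0$ everywhere. By the product rule, if $u,v$ are ramps, so are $uv$ and $1-(1-u)(1-v)$.

Let $L$ be one of $C,D,E$. An orbit of $Z$ crosses $\partial L$ at most once, so $(x,t)\mapsto\psi^t(x)$ is an open embedding of $\partial L\times\R$. Choose a smooth $\varepsilon:\partial L\to(0,1]$ so small that the closed collar $|t|\le\varepsilon(x)$ misses $K$, and also misses $C$ in the case of $D$. Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$ and $\chi=0$ on $[1,\infty)$. Define a ramp $u_L$ to be the indicator function of $L$ off the collar. On the collar, use $\chi(t/\varepsilon(x))$ for $C$ and $E$, and $\chi(1+t/\varepsilon(x))$ for $D$. Now put
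\[
w=u_D\big(1-(1-u_C)(1-u_E)\big),\qquad E'=\{w\ge\tfrac12\}.
\]
The ramp $w$ is $1$ on $C$ and $0$ off $\inte D$. So $E'$ is a region and $C\le E'\le D$. On $K$, $w$ is the indicator function of $D\cap(C\cup E)$. So $\partial E'$ misses $K$, and no edge leaves $E'$.
\end{proof}

\section{The structure theorem}\label{structure}

\subsection{Events and their partial order}
\begin{Def}
For $x,y\in K$, write $x\preceq y$ if every cut that contains $y$ contains $x$. An \emph{event} is an equivalence class of the relation $x\preceq y\preceq x$. The events form a partially ordered set $\Ev$. The nodes of an event $e$ are the $N_i$ with $e\cap M_i\ne\emptyset$.
\end{Def}

\begin{lemma}\label{events}
If $\PP$ is the factor of $\NN$ between cuts $C\le D$, the events of $\PP$ are the events of $\NN$ in $D\sm C$, with the same order. A module is primitive if and only if it has exactly one event.
\end{lemma}
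\begin{proof}
By proposition~\ref{split}, the cuts of $\PP$ are the cuts $E'$ of $\NN$ with $C\le E'\le D$. By lemma~\ref{median}, every cut of $\NN$ agrees with one of these on $K\cap(D\sm C)$. This proves the first statement. The second holds because, by proposition~\ref{split}, a module is a concatenation of two nontrivial modules exactly when some cut separates two points of $K$.
\end{proof}

Thus a primitive factor has an event $e$ as its active set, and its network is $R^e$. We denote it by $\PP_e$, suppressing the regions. The lemma also shows that the changes of regions in remark~\ref{swap} preserve primitivity, since the narrower module is a factor of the wider one with the same active set.

\subsection{Factorization}
Consider the following conditions on the \emph{events} and their \emph{order}.
\begin{enumerate}
\item[(E)] $\Ev$ is finite.
\item[(O)] Any two events with a common node are comparable.
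\end{enumerate}
A \emph{schedule} is a partition of $\Ev$ into nonempty blocks $\Ev_1,\dotsc,\Ev_q$ such that events in one block have no common node, and $e$ lies in an earlier block than $e'$ whenever $e\prec e'$. In the next theorem, factorizations are taken up to the choice of initialization and termination sets.

\begin{thm}[Factorization]\label{main}
Let $\NN$ be a nontrivial module.
\begin{enumerate}
\item $\NN$ has a factorization if and only if {\rm(E)} holds.
\item The factorizations correspond exactly to the schedules, by
\[
\NN^j=\bigsqcup_{e\in\Ev_j}\PP_e.
\]
In particular, they all have the same primitive factors.
\item Assume {\rm(E)}. The feedforward structure is unique, meaning that each node has its primitive factors in the same order in every factorization, if and only if {\rm(O)} holds.
\item Assume {\rm(E)} and {\rm(O)}. There is exactly one factorization in which each $\NN^j$ is the maximal factor of $\NN^q\conc\dotsb\conc\NN^j$.
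\end{enumerate}
\end{thm}
\begin{proof}
Given a factorization, use remark~\ref{swap} to write each $\NN^j$ as a concatenation of its primitive terms. By lemma~\ref{events}, the resulting factors of $\NN$ are the $\PP_e$, each occurring once. So (E) holds. If $e\prec e'$, then $\PP_e$ comes before $\PP_{e'}$, because the cut at the end of $\PP_{e'}$ contains $e$. The order within each $\NN^j$ was arbitrary, so $e$ and $e'$ belong to different $\NN^j$. Thus we have a schedule.

Conversely, take a schedule and list its events block by block as $e_1,\dotsc,e_n$. The sets $K\cap C$, where $C$ is a cut, are unions of events and so form a finite family $\mathcal L$. Lemma~\ref{median}, with $C=C^-$ or $D=C^+$, shows that $\mathcal L$ is closed under intersection and union. The intersection of the members of $\mathcal L$ that contain $e_r$ is $\bigcup_{e\preceq e_r}e$. Taking the union over $r\le s$, we get $e_1\cup\dotsb\cup e_s\in\mathcal L$. Successive applications of lemma~\ref{median}, with $C=C^{s-1}$ and $D=C^+$, now give cuts
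\[
C^-=C^0\le\dotsb\le C^n=C^+,\qquad K\cap C^s=e_1\cup\dotsb\cup e_s.
\]
By proposition~\ref{split}, $\NN=\PP_{e_n}\conc\dotsb\conc\PP_{e_1}$. By remark~\ref{swap}, the factor spanning a block is the amalgamation of its $\PP_e$. This proves (2).

Under (E), every linear extension of $\prec$ is a schedule with blocks of size one. This completes (1). It also gives (3), since two events occur in the same order in all linear extensions exactly when they are comparable.

For (4), note that by (1) and (2) the basic first factors of $\NN$ are the amalgamations of minimal events with disjoint node sets. Under (O), all the minimal events have disjoint node sets, so the maximal factor is the one that uses them all. By lemma~\ref{events}, the same applies to $\NN^q\conc\dotsb\conc\NN^j$. The requirement in (4) therefore says that $\Ev_j$ is the set of minimal elements of $\Ev\sm(\Ev_1\cup\dotsb\cup\Ev_{j-1})$. This defines exactly one schedule.
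\end{proof}

\begin{rem}
If $e'$ covers $e$ in a finite $\Ev$, the two are adjacent in some linear extension. They must have a common node, or we could amalgamate them, contrary to (2). So $\prec$ is generated by the order of events along the nodes, and is the feedforward order of \cite[\S 5.3]{BF}.
\end{rem}

\subsection{Modularization of Dynamics Theorem}
For a module $\PP$ and $m\notin A(\PP)$, all of $M_m$ is free. By lemma~\ref{graph}, the nodes of $A(\PP)$ evolve independently of the rest, and so have their own transition function.

\begin{thm}[Modularization of Dynamics]\label{mod}
Let $\NN=\NN^q\conc\dotsb\conc\NN^1$, where $\NN^j=\bigsqcup_\ell\PP^{j,\ell}$ and all terms are modules. Then the generalized transition functions satisfy
\[
G=G^q\circ\dotsb\circ G^1,\qquad
G^j=\prod_\ell G^{j,\ell}\times\prod_{i\notin A(\NN^j)}g_i^j,
\]
with equality of domains. Here $G^{j,\ell}$ is the transition function of $\PP^{j,\ell}$ on its node set, and $g_i^j$ is that of the uncoupled flow from $\In_i^j$ to $\Tr_i^j$.
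\end{thm}
\begin{proof}
By \eqref{sum}, a node of $A(\PP^{j,\ell})$ has the same equation in $\NN^j$ as in $\PP^{j,\ell}$, and a node outside $A(\NN^j)$ follows $Z_i$. This gives the second formula.

For the first, let $\XX(t)$ be a run of $\NN$. Let $T_i^j\in[T_i,\infty]$ be the first time, from $T_i$ on, at which $x_i\in\partial C_i^j$. Then $T_i=T_i^0\le\dotsb\le T_i^q$. If all $T_i^j$ are finite, put $z^j=(x_i(T_i^j),T_i^j)_{i\in\kk}$. Suppose that $z^{j-1}$ is defined, and set
\[
y_i(t)=\begin{cases}
x_i(T_i^{j-1}),&t\le T_i^{j-1},\\
x_i(t),&T_i^{j-1}\le t\le T_i^j,\\
\psi_i^{\,t-T_i^j}(x_i(T_i^j)),&t\ge T_i^j.
\end{cases}
\]
By the one-way property, $y_m(t)$ either equals $x_m(t)$, or is joined to it by a path in $C^{j-1}$, or by a path in $M\sm\inte C^j$. Such paths are free for $\NN^j$. Proposition~\ref{split} and lemma~\ref{graph} give
\[
y_i'=F_i(\XX)=F_i^j(\XX)=F_i^j(\YY),\qquad T_i^{j-1}\le t<T_i^j.
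\]
For $t\ge T_i^j$ we have $y_i'=Z_i(y_i)=F_i^j(\YY)$. So $\YY$ is the run of $\NN^j$ with input $z^{j-1}$. Hence $G^j(z^{j-1})$ is defined exactly when $z^j$ is, and then equals $z^j$. Finally, $G(z^0)$ is defined exactly when all the $z^j$ are, and then equals $z^q$.
\end{proof}

\begin{rem}
If $A(\NN)=\kk$, we may hand each part of $M_i^0$ in which $N_i$ is idle to an adjacent factor in which it is active. All the $g_i^j$ are then identities, and we have the formulas of \cite[Theorem 5.14]{BF}.
\end{rem}

To return to the class of factors used in~\cite{BF}, we add a condition of \emph{regularity}.
\begin{enumerate}
\item[(R)] Every factor of $\NN$ is a regular FAN.
\end{enumerate}

\begin{cor}\label{fan}
Let $\NN$ be a nontrivial regular FAN satisfying {\rm(E)}. Interpret `primitive', `basic' and `maximal' within the class of regular FANs.
\begin{enumerate}
\item $\NN$ has a factorization, and the formulas of theorem~\ref{mod} hold for every factorization.
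\item If {\rm(O)} and {\rm(R)} hold, the primitive factors and the feedforward structure are unique. There is exactly one factorization by maximal factors, up to initialization and termination sets.
\end{enumerate}
\end{cor}
\begin{proof}
An expression of $\NN$ as a concatenation of nontrivial regular FANs has at most $|\Ev|$ terms. Take a longest one. No term is a concatenation of two nontrivial regular FANs. No term is an amalgamation of two nontrivial modules either, since remark~\ref{swap} and the product formula would turn it into such a concatenation. With theorem~\ref{mod}, this proves (1). Under (R) the two classes of factors coincide, so (2) follows from theorem~\ref{main}.
\end{proof}

\begin{rems}\label{check}
The three conditions can often be checked directly for a regular FAN.

(1) A connected subset of $K$ meets the boundary of no cut, so it lies in one event. Thus (E) holds if $K$ has finitely many components.

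(2) By the one-way property, events that one node visits during one run are comparable. If $\dim M_i=1$, every run sweeps out the interval $M_i^0$. Thus (O) holds if all nodes are one-dimensional.

(3) Condition (R) holds if every trajectory starting in $\prod_i(M_i^0\cup M_i^+)$ reaches $\prod_iM_i^+$, and every $Z_i$-orbit that meets $M_i^0$ crosses both $\In_i$ and $\Tr_i$. Indeed, once all nodes have started, a run of the factor between a cut $C$ and $C^+$ is a trajectory of $\Net$. So that factor is regular, and by theorem~\ref{mod} so is its first factor between $C$ and any cut $D\ge C$. The regions are connected because, in flow coordinates, the boundary of each cut is a graph over $\In_i$, which is a retract of $M_i^0$.
\end{rems}

\section{Examples}\label{examples}

Unless we say otherwise, $M_i=\R$, $Z_i=1$, $\In_i=\{x_i=-3\}$ and $\Tr_i=\{x_i=3\}$. The only arrows are constraints $N_0\to N_i$, which stop $N_i$. Since $\FF$ takes finitely many values, a trajectory has constant velocity $\FF(\XX(t))$ just after each time $t$, and so is unique. In each example this motion stops a node at most twice, so the network is proper. Cuts meet each $M_i=\R$ in a half-line $(-\infty,c]$.

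We say that $N_i$ and $N_j$ have a \emph{rendezvous} at $s$ if $N_i$ is stopped when $x_i=s>x_j$, and $N_j$ is stopped when $x_j=s>x_i$. This is a version of the passing loop of~\cite{BF0}. Apart from loops, it contributes one edge to $\Gamma$, joining $s\in M_i$ to $s\in M_j$.

\begin{exam}
Let $N_1,N_2$ have a rendezvous at $0$, and $N_2,N_3$ a rendezvous at $1$; compare \cite[\S 5.4]{BF}. The two edges give two events $a\prec b$, so $\NN=\PP_b\conc\PP_a$ is the only factorization. Each factor replaces the delays $t-x_i$ of its two nodes by their maximum. By theorem~\ref{mod}, the arrival times are $S_1=\max(T_1,T_2)+6$ and $S_2=S_3=\max(T_1,T_2,T_3)+6$.
\examend
\end{exam}

Each of the remaining examples is a regular FAN that satisfies two of (E), (O), (R). An idle node may be added to any of them, if primitive factors are required to be stably primitive in the strict sense of~\cite{BF}.

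\begin{exam}[No finite factorization]\label{exE}
Let $N_1,N_2$ have a rendezvous at $-1/n$ for every $n\ge1$. From any state, the leading node moves to the next rendezvous point, if there is one, and waits. Once the other node arrives they move together for ever. So there is at most one stop on each trajectory, $\NN$ is regular, and (O) and (R) hold by remarks~\ref{check}.

If $c$ lies strictly between two consecutive rendezvous points, then $C_1=C_2=(-\infty,c]$ is a cut. So there are infinitely many events, and $\NN$ has no factorization. In view of (R), this contradicts the existence statement of \cite[Theorem 5.7]{BF}.
\examend
\end{exam}

\begin{exam}[No unique order]\label{exO}
Take three nodes, but let $M_1=\R^2$, with coordinates $(x_1,y)$ and $Z_1=\partial/\partial x_1$. Put $J_+=\{0\}\times[1,2]$ and $J_-=\{0\}\times[-2,-1]$. Stop $N_1$ when it is in $J_+$ and $x_2<0$, and when it is in $J_-$ and $x_3<0$. The other nodes never stop. So $\NN$ is regular, and (E) and (R) hold by remarks~\ref{check}.

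The graph joins each point of $J_+$ to $0\in M_2$, forming a component $a$. It joins each point of $J_-$ to $0\in M_3$, forming a component $b$. The two regions
\[
\{x_1\le\pm\tanh y\}\sqcup\{x_2\le\pm1\}\sqcup\{x_3\le\mp1\}
\]
are cuts. One contains $a$ but not $b$, and the other $b$ but not $a$. Hence
\[
\NN=\PP_b\conc\PP_a=\PP_a\conc\PP_b,
\]
although both factors involve $N_1$. The only basic first factors are $\PP_a$ and $\PP_b$, with node sets $\{1,2\}$ and $\{1,3\}$. So there is no maximal factor, contrary to \cite[Proposition 5.5]{BF}, and the feedforward structure is not unique.
\examend
\end{exam}

\begin{exam}[No unique regular factors]\label{exR}
Take four nodes. Let $N_1,N_2$ have a rendezvous $a$ at $0$, and $N_3,N_4$ a rendezvous $b$ at $0$. In addition, stop all four nodes at the single state $(1,2,1,2)$. Its coordinates are pairwise joined in $\Gamma$ and form a third event $c$. The only relations are $a\prec c$ and $b\prec c$, so (E) and (O) hold.

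In a run of a factor that contains $a$, we have $x_1=x_2$ whenever $x_1>0$. So the deadlock at $(1,2,1,2)$ is never reached and the factor is regular. The same holds for $b$. But $\PP_c$ is not regular, whatever its regions, since we can choose starting times that lead to the deadlock. Therefore $\QQ_a=\PP_c\conc\PP_a$ and $\QQ_b=\PP_c\conc\PP_b$ are primitive within the class of regular FANs, and
\[
\NN=\QQ_b\conc\PP_a=\QQ_a\conc\PP_b
\]
are factorizations in that class with different primitive factors. They are the only two, and neither begins with a maximal factor. Among modules, theorem~\ref{main}(4) gives the canonical factorization $\PP_c\conc(\PP_a\sqcup\PP_b)$.
\examend
\end{exam}

\section{Concluding comments \& outstanding problems}\label{end}

Regularity plays no part in theorems~\ref{main} and~\ref{mod}. They therefore apply to weakly regular networks of simple type, a case raised in \cite[\S 6]{BF}. Example~\ref{exR} shows why partially defined transition functions are useful even for regular networks: a factor only has to work on the inputs that the earlier factors can deliver.

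Two questions remain. First, the hypotheses of corollary~\ref{fan} are sufficient but not necessary. The FAN $\QQ_a$ of example~\ref{exR} fails (R), yet it has a unique factorization among regular FANs, namely itself. Is there a dynamical characterization of uniqueness within that class? Second, the ordered set $\Ev$ is defined even when it is infinite, as in example~\ref{exE}. When can $G$ be recovered as a limit of finite compositions of the functions of individual events?

\end{document}
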